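# Sharp lifetimes and a Weyl law for resonances of local magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long a strong, compactly supported planar magnetic field $bB$ can trap a quantum particle. For a field that is constant on a domain $\Omega$, we prove a Weyl law for the resonances exponentially close to each Landau level. If $\Omega$ has a convex corner, we also find their widths. In particular, for every convex polygon the maximal lifetime is $e^{(2\tau+o(1))b}$, where $\tau$ is the maximum of the torsion function. For the disc the lifetime is not exponential: it equals $b^{(1+o(1))\Phi}$, where $\Phi=\frac b{2\pi}\int|B|$. No bounded field exceeds this rate at energies of order $b$, and among the domains considered only the disc attains it.

## 1. Introduction

Let $B\in L^\infty(\mathbb R^2)$ be real and compactly supported, let $\operatorname{curl}A=B$, and put
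$$H=(-i\nabla-bA)^2,\qquad b\to\infty .$$
A resonance $E$ of $H$ has width $|\operatorname{Im}E|$ and lifetime $1/|\operatorname{Im}E|$. We write $\Lambda_n=(2n+1)b$ for the Landau levels.

### Previous results

Exner and Kachmar [EK], who work with $h^2H$ and $h=1/b$, proved that such fields create long-lived resonances. If $B=1$ on a disc of radius $r_0$ and $c<1/4$, they find at least one resonance exponentially close to $\Lambda_n$, of width at most $b^5e^{-cr_0^2b}$. They also treat wells, zeros, steps and islands. They expect the number of resonances to grow with $b$, but obtain neither a count nor a lower bound on the widths.

General lower bounds on widths go back to Burq [Bu]. For semiclassical magnetic operators, exponential resolvent bounds with unspecified constants are known at energies $E\asymp b^2$, in dimension one [LS] and in dimensions at least three [V]. I know of no earlier lower bound on widths in the range $E=O(b)$.

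Sharp exponents are known for some related self-adjoint problems. The torsion function governs the bottom of the Dirichlet–Pauli spectrum [HS, BLRS]. Obstacle problems and envelopes govern the exponentially small singular values of $\bar\partial$ [HSV] and the small eigenvalues of Toeplitz operators [Fi].

### New results

Call $\Omega$ **admissible** if it is a bounded, simply connected Lipschitz domain and every point close enough to $\overline\Omega$ has a unique nearest point in $\overline\Omega$. This includes all bounded convex domains and all $C^2$ Jordan domains. A point $x_0\in\partial\Omega$ is a **corner** if, near $x_0$, the domain lies in a sector with vertex $x_0$ and opening less than $\pi$.

Let $T$ be the torsion function, so that $-\Delta T=1$ in $\Omega$ and $T=0$ outside. Put $\tau=\max T$. For $\theta>0$ let $W_\theta$ minimize $\int_\Omega(\frac12|\nabla W|^2-W)$ among $W\in H^1_0(\Omega)$ with $W\le\theta$, and put
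$$\Omega_\theta=\{W_\theta=\theta\}.$$
The area $|\Omega_\theta|$ is continuous in $\theta$, is positive exactly when $\theta<\tau$, and tends to $|\Omega|$ as $\theta\to0$ (see §7).

Fix an energy window $I=[c_*,C_*b]$ with arbitrary $c_*,C_*>0$. Let $\mathcal T_n(b)$ be the supremum of the lifetimes of the resonances with $|\operatorname{Re}E-\Lambda_n|\le b/2$. Resonances are counted with multiplicity.

**Theorem 1 (Weyl law).** *Let $B=1_\Omega$ with $\Omega$ admissible. For every $n\ge0$ and $\theta>0$,*
$$\#\{\text{resonances }E:\ |E-\Lambda_n|\le e^{-2\theta b}\}=\frac b{2\pi}|\Omega_\theta|+o(b).$$

**Theorem 2 (exact widths).** *Suppose in addition that $\Omega$ has a corner. Then every resonance with $\operatorname{Re}E\in I$ satisfies*
$$|\operatorname{Im}E|\ge e^{-o(b)}\max\Big(e^{-2\tau b},\ \min_n|E-\Lambda_n|\Big).\tag{1.1}$$
*Consequently, for every $n\ge0$ and $\theta>0$,*
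$$\#\{\text{resonances }E:\ |\operatorname{Re}E-\Lambda_n|\le b/2,\ |\operatorname{Im}E|\le e^{-2\theta b}\}=\frac b{2\pi}|\Omega_\theta|+o(b),$$
*and*
$$\lim_{b\to\infty}b^{-1}\log\mathcal T_n(b)=2\tau .$$

For example, the equilateral triangle of inradius $r_0$ has $2\tau=2r_0^2/3$.

**Theorem 3 (sharp bound for all fields).** *Let $B$ be any bounded, compactly supported field, and put $\varphi=\frac1{2\pi}\int|B|$. Every resonance with $\operatorname{Re}E\in I$ satisfies*
$$|\operatorname{Im}E|\ge\big(\operatorname{Re}E/b^2\big)^{(\varphi+o(1))b}.\tag{1.2}$$
*If $B\ge0$ is radial and nonzero, then for suitable $c_*,C_*$ and all large $b$ some resonance attains equality. If also $B=1$ near the origin, then for each $n$ there is such a resonance with $\operatorname{Re}E=\Lambda_n+o(b)$.*

Thus for the disc of radius $r_0$, the motivating example of [EK], we have $\log\mathcal T_n(b)\sim\frac12r_0^2\,b\log b$.

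Let $G=\log|x|+O(1)$ be the Green function of the exterior of $\Omega$ with pole at infinity, extended by zero. Define
$$\kappa(\Omega)=\max\{\kappa\ge0:\ \Delta(T-\kappa G)\ge-1_\Omega\text{ in }\mathbb R^2\}.$$
For smooth domains, $\kappa(\Omega)=\min_{\partial\Omega}|\nabla T|/|\nabla G|$.

**Theorem 4 (the disc is the best trap).** *Let $B=1_\Omega$ with $\Omega$ admissible. Then*
$$(2\tau-o(1))\,b\le\log\mathcal T_n(b)\le(\kappa(\Omega)+o(1))\,b\log b .$$
*Moreover $\kappa(\Omega)<|\Omega|/2\pi$ unless $\Omega$ is a disc.*

The exact lifetime for smooth domains other than discs is not determined here. Re-entrant corners are not treated.

### Method

The main step is a quadrature identity, (6.5). If a solution radiates very little, then its density outside $\Omega$ is approximately an average of harmonic measures. It is therefore present near every boundary point. On the other hand, a subharmonicity estimate forces such a solution to be negligible near a corner. Hence corners make every state radiate. This recalls the principle that corners always scatter [BPS], although the proof is different.

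### Conventions

Constants and $o(\cdot)$ terms are uniform in the energy and in the functions estimated, and $b$ is large. We write $\|u\|_U=\|u\|_{L^2(U)}$. Discs are denoted $\mathbb D(x,r)$, and $\mathbb D_r=\mathbb D(0,r)$.

Fix $\mathbb D=\mathbb D_R\supset\operatorname{supp}B$. After a smooth change of the Coulomb gauge, $A\in W^{1,p}_{\rm loc}$ for all $p<\infty$, $\operatorname{div}A$ is bounded, and $A=\alpha x^\perp/|x|^2$ outside $\mathbb D$, where $\alpha=\frac1{2\pi}\int B$. Put
$$\nabla_A=\nabla-ibA=(\nabla_1,\nabla_2),\qquad D=\tfrac12(\nabla_1-i\nabla_2),\qquad \bar D=\tfrac12(\nabla_1+i\nabla_2).$$
Then
$$D^*=-\bar D,\qquad [D,\bar D]=\tfrac12bB,\qquad H=-4D\bar D+bB=-4\bar DD-bB.\tag{1.3}$$
If $(H-E)u=0$ and $|E|\le Cb$, then $u\in W^{2,p}_{\rm loc}$, and rescaled elliptic estimates give
$$|u(x)|+|\nabla_Au(x)|\le b^C\|u\|_{\mathbb D(x,b^{-2})}.\tag{1.4}$$

## 2. Resonances and states

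### Hankel functions

Write $h_\nu=H_\nu^{(1)}$ and $\rho_\nu=h_{\nu-1}/h_\nu$. The standard recurrences [Wa] give
$$\frac{xh_\nu'}{h_\nu}=-\nu+x\rho_\nu,\qquad \frac1{\rho_{\nu+1}}=\frac{2\nu}x-\rho_\nu,\qquad \rho_\nu'=-1+\frac{2\nu-1}x\rho_\nu-\rho_\nu^2.\tag{2.1}$$
For $x>0$ the Wronskian gives $\operatorname{Im}(x\rho_\nu)=2/(\pi|h_\nu|^2)$. By Nicholson's formula, $|h_\nu(x)|$ is an increasing function of $|\nu|$.

**Lemma 2.1.** *Let $x_*>0$.*

*(a) Within a fixed distance of $[x_*,\infty)$, the functions $\rho_\nu$, $\nu\ge0$, are holomorphic and uniformly bounded.*

*(b) If $x_*\le x\le C\sqrt b$ and $1\le\nu\le Cb$, then $|h_\nu(x)|\le(C'b/x)^\nu$. If also $\nu\ge cb$, then $|h_\nu(x)|\ge(c'b/x)^\nu$.*

*Proof.* On $[x_*,\infty)$, monotonicity gives $|\rho_\nu|\le C_0:=\sup|h_1/h_0|$, and $|\rho_\nu|\le1$ for $\nu\ge\frac12$. Fix $x_0\ge x_*$. For $\nu\le(C_0+2)(x_0+1)+1$, the Riccati equation in (2.1) has uniformly bounded coefficients near $x_0$. Hence $|\rho_\nu|\le C_0+1$ on a disc of fixed radius about $x_0$. The recurrence propagates this bound to all larger $\nu$.

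For (b), iterate $\nu/x\le|h_{\nu+1}/h_\nu|\le1+2\nu/x$, which holds for $\nu\ge\frac12$. Start from $|h_\nu(x)|\asymp x^{-1/2}$ for $\nu\le\frac32$. ∎

### The determinant

Let $k=\sqrt E$, $k_0=\sqrt{\operatorname{Re}E}$ and $\nu_l=|l-b\alpha|$ for $l\in\mathbb Z$. Let $u_l(r)$ denote the angular Fourier coefficients of $u$. A solution is outgoing if $u_l(r)$ is a multiple of $h_{\nu_l}(kr)$ for $r\ge R$.

Give $V=H^1(\mathbb D)$ the norm
$$\|u\|_V^2=\|\nabla_Au\|_{\mathbb D}^2+\|u\|_{\mathbb D}^2+2\pi\sum_l\nu_l|u_l(R)|^2 .$$
It is equivalent to the usual norm up to factors $b^C$. Let $\iota:V\to L^2(\mathbb D)$ be the inclusion, and let $\gamma u=(u_l(R))_l\in\ell^2$. By (2.1), the form of $H-E$ on $\mathbb D$ with the outgoing boundary condition is represented on $V$ by $1+K(E)$, where
$$K(E)=-(E+1)\iota^*\iota-\gamma^*Z(E)\gamma,\qquad Z(E)=2\pi\operatorname{diag}\big(kR\,\rho_{\nu_l}(kR)\big).$$

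By Lemma 2.1, $K$ is holomorphic within a fixed distance $c_0<1$ of $I$, and $\|Z'\|\le C$ there. For real $E$,
$$\operatorname{Im}Z(E)=4\operatorname{diag}|h_{\nu_l}(kR)|^{-2}.\tag{2.2}$$
The singular values of $\iota$ and $\gamma$ are at most $b^Cj^{-1/2}$, so those of $K$ are at most $b^C/j$.

Resonances are defined in [EK] by exterior complex scaling. The scaled exterior Dirichlet problem is invertible because $h_{\nu_l}(kR)\ne0$, and eliminating it leaves $1+K(E)$. By Gohberg–Sigal theory [DZ, Appendix C], the resonances near $I$ are therefore the zeros, with multiplicity, of
$$\mathfrak d(E)={\det}_2(1+K(E)).$$

For $\operatorname{Im}E>0$ put $\mathcal R(E)=(H-E)^{-1}$. Then $(1+K)^{-1}v$ is the restriction to $\mathbb D$ of $\mathcal R(E)f$, where $f\in H^{-1}(\mathbb R^2)$ is the functional $\langle v,\cdot|_{\mathbb D}\rangle_V$. Thus
$$\iota(1+K)^{-1}\iota^*=1_{\mathbb D}\mathcal R1_{\mathbb D},\qquad\|(1+K(E))^{-1}\|\le b^C/\operatorname{Im}E.\tag{2.3}$$

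Let $E_0\in I$. The bound $\|K\|_{HS}\le b^C$ gives $\log|\mathfrak d|\le b^C$. Together with (2.3) and the product formula for $\det_2$, it also gives $\log|\mathfrak d(E_0+ic_0/8)|\ge-b^C$. By the Jensen and Borel–Carathéodory inequalities, there are at most $b^C$ resonances $E_j$ with $|E_j-E_0|\le c_0/2$, and
$$\mathfrak d(E)=e^{g(E)}\prod_j(E-E_j),\qquad|\operatorname{Re}g|+|g'|\le b^C\quad\text{for }|E-E_0|\le c_0/4.\tag{2.4}$$

### States

The following definition covers both resonant and scattering solutions. A **state** is a nonzero solution of $(H-E)u=0$ in $\mathbb R^2$, with $\operatorname{Re}E\in I$ and $|\operatorname{Im}E|\le1/b$, such that
$$u_l(r)=a_lJ_{\nu_l}(kr)+c_l\frac{h_{\nu_l}(kr)}{h_{\nu_l}(kR)}\qquad(r\ge R).$$
Here $(a_l)\in\ell^2$, and all $a_l$ vanish if $E\notin\mathbb R$. Its **radiation** $\mathcal F\ge0$ is defined by
$$\mathcal F^2=\sum_l\Big(|a_l|^2+\frac{|c_l|^2}{|h_{\nu_l}(k_0R)|^2}\Big).$$

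Put $M(r)=\|(u_l(r))_l\|_{\ell^2}$, and let $r\ge R$ stay in a fixed bounded interval. By (2.1) and Lemma 2.1(a),
$$|h_\nu(kr)/h_\nu(kR)|\le e^{C\sqrt b}(R/r)^\nu .$$
Also $|J_\nu|\le1$ on the positive axis. Splitting the modes at $\nu_l=N$ and using Lemma 2.1(b), we obtain, for $1\le N\le Cb$,
$$M(r)\le e^{C\sqrt b}\Big[(R/r)^NM(R)+(Cb/k_0)^N\mathcal F\Big].\tag{2.5}$$

A resonance with $\operatorname{Re}E\in I$ and $|\operatorname{Im}E|\le1/b$ has a state with all $a_l=0$. Take the imaginary part of $\langle(1+K(E))u,u\rangle_V=0$. Using (2.2), $\|Z'\|\le C$ and (1.4), we get
$$\mathcal F^2\le b^C|\operatorname{Im}E|\,\|u\|^2_{\mathbb D_{2R}}.\tag{2.6}$$

## 3. Estimates for arbitrary bounded fields

**Lemma 3.1.** *Let $\Theta\in W^{2,p}_{\rm loc}(U)$ be real, with $p>2$, and suppose $\Delta\Theta-b|B|\ge\beta$ for a constant $\beta>0$. For compactly supported $u\in H^2(U)$,*
$$\beta\int\big(|\nabla\Theta|^2+\Delta\Theta-b|B|\big)e^{2\Theta}|u|^2\le C\int e^{2\Theta}\big(|Hu|^2+b^2B^2|u|^2\big),$$
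*with an absolute constant $C$.*

*Proof.* For compactly supported $f\in H^1$ and $w=e^\Theta f$, the commutation relation in (1.3) gives
$$\|e^\Theta\bar Df\|^2=\|(D+\partial\Theta)w\|^2+\tfrac12\int(\Delta\Theta-bB)|w|^2,$$
$$\|e^\Theta Df\|^2=\|(\bar D+\bar\partial\Theta)w\|^2+\tfrac12\int(\Delta\Theta+bB)|w|^2.$$
Take $f=Du$ in the first identity and $f=\bar Du$ in the second. By (1.3), the quantity $\beta(\|e^\Theta Du\|^2+\|e^\Theta\bar Du\|^2)$ is bounded by the right side of the lemma. Now take $f=u$ in the first identity and use
$$2(\partial\Theta)w=(D+\partial\Theta)w-e^\Theta Du.\qquad∎$$

The next lemma allows critical points of the weight at no exponential cost. The perturbation used is borrowed from the theory of viscosity solutions [IS].

**Lemma 3.2.** *Let $U$ be bounded and open. Near $\overline U$, let $\psi\in W^{2,p}$, $p>2$, satisfy $\Delta\psi\ge|B|$. For $|E|\le Cb$ and compactly supported $u\in H^2(U)$,*
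$$\|e^{b\psi}u\|\le e^{o(b)}\|e^{b\psi}(H-E)u\|.$$

*Proof.* Fix $\epsilon>0$ and put $\psi_1=\psi+\epsilon|x|^2-\xi\cdot x$ with $|\xi|<\epsilon$. A planar $W^{1,p}$ map with $p>2$ is differentiable almost everywhere, maps null sets to null sets, and satisfies the area formula. So for almost every $\xi$, at each critical point of $\psi_1$ the gradient is differentiable, and its derivative $Q$ is symmetric, invertible and of positive trace. Fix such a $\xi$. There are then finitely many critical points in $\overline U$.

Centre coordinates at one of them, and let $y$ be the coordinate along an eigenvector of $Q$ with positive eigenvalue. Take a cutoff $\zeta\ge0$, equal to $1$ near $0$ and supported where $|\nabla\psi_1-Qx|\le\frac12|Qx|$. Add to $\psi_1$ the function
$$\zeta\,t\sqrt{y^2+t^4},\qquad t>0\text{ small}.$$
Do this at each critical point, with disjoint supports, and call the result $\psi_2$.

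No new critical points arise in $\overline U$. Where $\zeta=1$, the added gradient only increases the absolute value of the $y$-component of $Qx$. Elsewhere it is $O(t)$, while $|\nabla\psi_1|$ is bounded below.

The added Laplacian is $\zeta t^5(y^2+t^4)^{-3/2}+O(t)$. For small $t$ we therefore have $\Delta\psi_2-|B|\ge\epsilon$ everywhere, and $\Delta\psi_2-|B|\ge1/(2t)$ near the critical points.

Apply Lemma 3.1 with $\Theta=b\psi_2$ and $\beta=\epsilon b$. For large $b$, its left side is at least $\epsilon b^2(2t)^{-1}\|e^\Theta u\|^2$. For $t$ small this absorbs the terms containing $E$ and $bB$. Since $|\psi_2-\psi|\le C\epsilon$ and $\epsilon$ is arbitrary, the lemma follows. ∎

For a state $u$ define
$$L=\tfrac12\log\big(|u|^2+b^{-1}|\bar Du|^2\big).$$

**Lemma 3.3.** *If $\mathbb D(x,r)\subset\mathbb D$, then*
$$L(x)\le\frac1{\pi r^2}\int_{\mathbb D(x,r)}L+Cbr^2+C\sqrt b.\tag{3.1}$$
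*If $U\Subset\mathbb D$ is a simply connected domain with torsion function $T_U$, then*
$$L\le\max_{\partial U}L+CbT_U+C\sqrt b\quad\text{in }U.\tag{3.2}$$

*Proof.* Put $Y=(u,\ b^{-1/2}\overline{\bar Du},\ \epsilon)$ with $\epsilon>0$. Let $D$ and $\bar D$ act on the three components with potentials $bA$, $-bA$ and $0$. Then (1.3) gives $|\bar DY|\le C\sqrt b\,|Y|$, and $[D,\bar D]=\frac12bBJ$ with $J=\operatorname{diag}(1,-1,0)$.

Set $q_1=\langle DY,Y\rangle/|Y|^2$ and $q_2=\langle\bar DY,Y\rangle/|Y|^2$, so that $\partial\log|Y|^2=q_1+\bar q_2$. Differentiating once more gives
$$\bar\partial\partial\log|Y|^2=2\operatorname{Re}\partial q_2-\frac{bB}2\frac{\langle JY,Y\rangle}{|Y|^2}+\Big(\frac{|DY|^2}{|Y|^2}-|q_1|^2\Big)-\Big(\frac{|\bar DY|^2}{|Y|^2}-|q_2|^2\Big).$$
By approximation, this holds in distributions for $Y\in W^{1,p}_{\rm loc}$ with $p>2$.

The first bracket is nonnegative, so the right side is at least $2\operatorname{Re}\partial q_2-Cb$. The Cauchy transform $Q=(\pi z)^{-1}*(q_21_{\mathbb D})$ satisfies $\bar\partial Q=q_2$ in $\mathbb D$ and $|Q|\le C\sqrt b$. Hence
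$$\Delta(\log|Y|-\operatorname{Re}Q)\ge-Cb\quad\text{in }\mathbb D.$$
Apply the mean value inequality or the maximum principle, and let $\epsilon\to0$. ∎

## 4. Proof of Theorem 3

**The lower bound.** As in [Bu], we combine a Carleman estimate with separation of variables near infinity. Take
$$\psi=\tfrac1{2\pi}\log|\cdot|*|B|=\varphi\log|x|+O(1),\qquad N=(\varphi+\epsilon)b.$$
Let $u$ be a state. Apply Lemma 3.2 to $u$ cut off between the radii $R'$ and $R'+1$. By (1.4) and (2.5), for large $b$,
$$\|u\|_{\mathbb D_{2R}}\le e^{C_1b}R'^{\,\varphi b}\Big[(2R/R')^N\|u\|_{\mathbb D_{2R}}+(Cb/k_0)^N\mathcal F\Big],$$
with $C_1$ independent of $R'$. For $R'$ large the first term is absorbed, so
$$\|u\|_{\mathbb D_{2R}}\le e^{C_\epsilon b}(b/k_0)^{(\varphi+\epsilon)b}\mathcal F .$$
Since $b/k_0\to\infty$, this and (2.6) prove (1.2) when $|\operatorname{Im}E|\le1/b$. For larger widths (1.2) is trivial. In particular, there are no resonances in $I$.

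**Radial fields.** Use the radial gauge, in which $\nu_0=\varphi b$. For $E\in I$, let $\mu_n(E)$ be the $n$th eigenvalue, $n\ge0$, of the form
$$\int_{\mathbb D}\big(|\nabla u|^2+b^2|A|^2|u|^2\big)+2\pi\operatorname{Re}\big(\nu_0-kR\rho_{\nu_0}(kR)\big)|u(R)|^2$$
on radial functions.

The boundary coefficient tends to $+\infty$, so $\mu_n\ge c_1>0$. Since $|A|\le C|x|$, test functions at scale $b^{-1/2}$ give $\mu_n\le C_nb$. Take $I=[c_1/2,2C_nb]$. By continuity there is $E_0\in[c_1,C_nb]$ with $\mu_n(E_0)=E_0$.

If $B=1$ near $0$, then $|A|=|x|/2$ there, and $|A|$ is bounded below on the rest of $\mathbb D$. Harmonic approximation then gives $E_0=\Lambda_n+o(b)$.

The eigenfunction satisfies $(1+K(E_0))u=-i\gamma^*(\operatorname{Im}Z)\gamma u$. By (2.2),
$$\|(1+K(E_0))^{-1}\|\ge b^{-C}|h_{\nu_0}(\sqrt{E_0}R)|^2.\tag{4.1}$$

We deduce a nearby resonance by a variant of the argument of [TZ]. Suppose there is none within distance $\eta$ of $E_0$, where $e^{-b^2}\le\eta\le c_0/4$. Carleman's inequality [DS, XI.6] states that
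$$|\mathfrak d|\,\|(1+K)^{-1}\|\le\exp\tfrac12(1+\|K\|_{HS}^2).$$
With (2.4), it gives $\|(1+K)^{-1}\|\le\exp(b^C)$ for $|E-E_0|\le\eta/2$.

So each matrix element of $(1+K)^{-1}$ between unit vectors has a Taylor polynomial $P$ at $E_0$, of degree at most $b^C$, with error at most $1$ for $|E-E_0|\le\eta/4$. By (2.3), $|tP(E_0+it)|\le b^C$ for $0\le t\le\eta/4$. Markov's inequality for the derivative at $t=0$ gives $|P(E_0)|\le b^C/\eta$. Hence $\|(1+K(E_0))^{-1}\|\le b^C/\eta$.

Comparing with (4.1) and using Lemma 2.1(b), we find a resonance with
$$|E-E_0|\le b^C|h_{\nu_0}(\sqrt{E_0}R)|^{-2}\le e^{Cb}(E_0/b^2)^{\varphi b}.\qquad∎$$

## 5. Constant fields: preliminaries

From now on $B=1_\Omega$ with $\Omega$ admissible.

### Geometry

Put $d=\operatorname{dist}(\cdot,\Omega)$, $d'=\operatorname{dist}(\cdot,\Omega^c)$ and $\Omega^t=\{d<t\}$. Admissibility says that $\overline\Omega$ has positive reach. By [Fe, §4], $d$ grows at unit speed along outer normal rays for a fixed length. Thus, for small $t$, the sets $\Omega^t$ are simply connected and have exterior tangent discs of a fixed radius. Also, every point of $\Omega^t\setminus\Omega$ lies within $t$ of $\partial\Omega^t$.

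Barriers on these discs give
$$T\le Cd',\qquad T\le T_{\Omega^t}\le T+Ct.\tag{5.1}$$
The function $G$ is $\frac12$-Hölder by Beurling's estimate. On bounded parts of the exterior,
$$G\ge cd,\qquad|\nabla G|\ge c.\tag{5.2}$$
The first bound is Harnack's inequality in the exterior discs. The second follows from Koebe's estimate $|\nabla G|\asymp G/d$.

### Comparison with the Landau Hamiltonian

There is a locally Lipschitz vector field $\mathbf a$ with $\mathbf a=0$ on $\Omega$ and $\operatorname{curl}\mathbf a=1_{\Omega^c}$. To construct it, take a partition of unity $\zeta_i$ near $\partial\Omega$, in charts where $\Omega$ lies below a Lipschitz graph. Sum the fields
$$\Big(-\int_{-\infty}^{x_2}(\zeta_i1_{\Omega^c})(x_1,t)\,dt,\ 0\Big),$$
each cut off near the top of its chart. The curl still missing is Lipschitz and vanishes near $\overline\Omega$. It has a locally $C^{1,1/2}$ vector potential, which can be gauged to zero near $\overline\Omega$ by simple connectivity.

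Let $H_\infty,D_\infty,\bar D_\infty$ be the operators with potential $A+\mathbf a$. Then $H_\infty$ is the Landau Hamiltonian. On $\mathbb D$ we have $|\mathbf a|\le Cd$ and
$$H_\infty-H=2ib\,\mathbf a\cdot\nabla_A+ib\operatorname{div}\mathbf a+b^2|\mathbf a|^2.\tag{5.3}$$
Let $P_n$ be the projection onto $\mathcal L_n=\ker(H_\infty-\Lambda_n)$. The operator
$$U_n=(2/b)^{n/2}(n!)^{-1/2}D_\infty^n:\mathcal L_0\to\mathcal L_n$$
is unitary.

Fix $\chi\in C_c^\infty(\mathbb D;[0,1])$ equal to $1$ near $\overline\Omega$. For compactly supported Lipschitz $\zeta$ and $|E|\le Cb$, Caccioppoli's inequality reads
$$\|\zeta\nabla_Au\|\le C\big(\|u\nabla\zeta\|+\sqrt b\,\|\zeta u\|+\|\zeta(H-E)u\|\big).\tag{5.4}$$
Taking $\zeta=\chi d$ and $\zeta=|\nabla\chi|$, and using (5.3), we get
$$\|(H_\infty-E)\chi u\|\le b^C\big(\|u\|_{\mathbb D\setminus\Omega}+\|(H-E)u\|_{\mathbb D}\big).\tag{5.5}$$
The same holds with $H$ and $H_\infty$ exchanged.

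**Lemma 5.1.** *If $v\in\mathcal L_0$ and $w=U_nv$, then*
$$b^{-1/2}\|\bar D_\infty w\|_{\Omega^c}+\sum_{j=0}^nb^{-j/2}\|D_\infty^jv\|_{\Omega^c}\le C_n\|w\|_{\Omega^c}.$$

*Proof.* The case $n=0$ is trivial. For $n\ge1$ we have $\bar D_\infty D_\infty^nv=-\frac{nb}2D_\infty^{n-1}v$, so it suffices to treat the terms with $j<n$.

Rescale so that $b=2$. On a unit disc $Q$, in the symmetric gauge about its centre, $v=Fe^{-|z|^2/2}$ with $F$ holomorphic, and
$$D_\infty^jv=e^{-|z|^2/2}(\partial-\bar z)^jF.$$
For holomorphic $F$,
$$\|F\|_{H^n(Q)}\le C\|(\partial-\bar z)^nF\|_Q+C\|F\|_{H^{n-1}(Q)}.$$
The map $F\mapsto(\partial-\bar z)^nF$ is injective, because $\bar\partial^n(\partial-\bar z)^nF=(-1)^nn!F$. By Rellich compactness, the last term can be dropped. The embedding $H^1\subset L^8$ and the mean value inequality for $F,\dots,F^{(n-1)}$ now give
$$|D_\infty^jv(x)|^2\le C\operatorname{dist}(x,\partial Q)^{-1/2}\|w\|_Q^2\qquad(x\in Q,\ j<n).$$

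Every $x$ outside the closure of the rescaled domain lies in a unit disc $Q\subset\Omega^c$ with $\operatorname{dist}(x,\partial Q)=\min(d(x),1)$. Bound $\|w\|_Q$ by $\|w\|_{\mathbb D(x,2)\setminus\Omega}$ and integrate in $x$. The lemma follows, since the Lipschitz boundary gives
$$\sup_y\int_{\mathbb D(y,2)\setminus\Omega}\min(d,1)^{-1/2}\le C.\qquad∎$$

For a state $u$, let $\Lambda_n$ be a Landau level nearest to $E$, and put
$$\delta=E-\Lambda_n,\qquad m=\|u\|_{\mathbb D_{2R}\setminus\Omega}.$$
We also write
$$\tilde u=\chi u,\qquad f=(H_\infty-E)\tilde u,\qquad w=P_n\tilde u=U_nv,\qquad u^\perp=\tilde u-w.$$
Note that $f=0$ in $\Omega$, and that $n$ is bounded.

**Lemma 5.2.** *Every state with $\|u\|_{\mathbb D_{2R}}=1$ satisfies*
$$L\le\log m+bT+o(b)\ \text{ on }\mathbb D,\qquad m\ge e^{-\tau b-o(b)},\qquad|\delta|\le b^Cm^2.$$

*Proof.* Apply Lemma 3.2 on $\Omega^{t/2}$ with $\psi=-T_{\Omega^t}$, to $u$ times a cutoff equal to $1$ near $\overline\Omega$. Since $t$ is arbitrarily small, (5.1) gives $\|e^{-bT}u\|_{\mathbb D_{2R}}\le e^{o(b)}m$. With (1.4), this proves the first two claims.

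By (5.5), $\|f\|+\|u^\perp\|\le b^Cm$. Hence $\|w\|_{\Omega^c}\le b^Cm$, and
$$|\delta|\,\|w\|^2=|\langle f,w\rangle|\le b^Cm^2.$$
If $\|w\|\ge\frac12$, this is the third claim. Otherwise $m\ge b^{-C}$, and the claim follows from $|\delta|\le2b$. ∎

## 6. States that hardly radiate

**Proposition 6.1.** *Fix $\epsilon>0$. Let $u$ be a state with $\|u\|_{\mathbb D_{2R}}=1$, and suppose that*
$$\mathcal F\le(k_0/b)^{(1+\epsilon)N}m\qquad\text{for some }N\in[b/\log^2b,\ Cb].\tag{6.1}$$
*Then the following hold for large $b$.*

*(a) For each fixed $s\in(0,1)$, we have $L\le\log m+Cbd'-sNG+C\sqrt b$ on $\mathbb D$.*

*(b) $m=O(b^{-\infty})$ and $\delta=-(1+o(1))\,bm^2$.*

*(c) For each fixed $p>0$, every $x_0\in\partial\Omega$ lies within $(\log b)^{-p}$ of a point where $L\ge\log m-\log b$.*

*Proof.* **Step 1: exterior decay.** By (1.4), (2.5) and (6.1), we have $M(r)\le e^{C\sqrt b}(R/r)^Nm$ for bounded $r\ge R$.

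Take $s<s'<1$. Choose $R'>2R+1$ so large that $e^{s'G}R/(R'-1)\le\frac12$ on $\mathbb D_{R'+1}$. Then choose $\epsilon'>0$ so that
$$\Theta:=N(sG+\epsilon'G^2)\le s'NG\quad\text{on }\mathbb D_{R'+1}.$$
By (5.2), $\Delta\Theta\ge cN$ and $|\nabla\Theta|\ge cN$ on $\mathbb D_{R'+1}\setminus\overline\Omega$, where $B=0$.

Apply Lemma 3.1 there, cutting $u$ off in $\{b^{-2}<d<3b^{-2}\}$ and in $\{R'<|x|<R'+1\}$. The energy term is absorbed because $N^3\gg b^2$. On the inner transition region $\Theta\le C$, since $G$ is $\frac12$-Hölder. The outer region contributes at most $2^{-N}e^{C\sqrt b}m$. Therefore $\|e^{sNG}u\|_{\mathbb D_{R'}\setminus\Omega}\le b^Cm$. By (1.4),
$$|u|+|\nabla_Au|\le b^Cm\,e^{-sNG}\quad\text{on }\mathbb D_{2R}\cap\{d\ge b^{-2}\}.\tag{6.2}$$
Now (3.2) on $\Omega^{b^{-2}}$, together with (5.1), proves (a).

Define the layer
$$\Sigma=\{0<d<b^{-3/4}\}.$$
By (6.2), $u$ and $\nabla_Au$ are $O(b^{-\infty})m$ on $\mathbb D_{2R}\setminus(\overline\Omega\cup\Sigma)$.

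**Step 2: the mass stays away from the boundary.** By (1.4), (5.2) and (6.2), $L\le C\log b-cNd$ on $\mathbb D$. For $x\in\Sigma$ and small $r$, the mean of $d$ over $\mathbb D(x,r)$ is at least $cr$. Thus (3.1) gives
$$L(x)\le-cNr+Cbr^2+C\sqrt b.$$
Choosing $r=c'N/b$, we get $L\le-cN^2/b$ on $\Sigma$. Hence $m\le\exp(-cb/\log^4b)$. By (a),
$$\tilde u=O(b^{-\infty})\quad\text{outside }\Omega':=\{d'>(\log b)^{-5}\}.$$

We also have $\|u^\perp\|\le b^Cm$, so $w$ is $O(b^{-\infty})$ in $L^2(\mathbb R^2\setminus\Omega')$. The function $v$ is a multiple of $b^{-n/2}\bar D_\infty^nw$. Interior estimates for $(H_\infty-\Lambda_n)w=0$ therefore give
$$\|v\|=1+o(1),\qquad\|v\|_{\{d'\le\frac12(\log b)^{-5}\}}=O(b^{-\infty}).\tag{6.3}$$

**Step 3: a sharper bound on $u^\perp$.** Concentration in $\Sigma$ and (5.4) give
$$\|\mathbf a\tilde u\|\le Cb^{-3/4}m,\qquad\||\mathbf a|^2\tilde u\|\le Cb^{-3/2}m,\qquad\|d\,\nabla_A\tilde u\|\le Cm.$$
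By (5.3), $\|f\|\le Cbm$, and $f$ is $O(b^{-\infty})m$ outside $\Sigma$.

The trace inequality, the diamagnetic inequality and $H_\infty\ge b$ imply
$$\|g\|_\Sigma^2\le Cb^{-3/4}\|g\|\big(\|g\|+\|\nabla|g|\|\big)\le Cb^{-5/4}\|H_\infty^{1/2}g\|^2 .$$
By duality, $\|H_\infty^{-1/2}f\|\le Cb^{3/8}m$. The other Landau levels are at distance at least $b$ from $E$, so $\|H_\infty^{1/2}u^\perp\|\le Cb^{3/8}m$. With Lemma 5.1, we conclude that
$$\|u^\perp\|\le Cb^{-1/8}m,\qquad\|w\|_{\Omega^c}\le Cm,\qquad\|\bar D_\infty\tilde u\|_{\Omega^c}\le C\sqrt b\,m.\tag{6.4}$$

**Step 4: the quadrature identity.** Let $F$ be smooth on $\mathbb R^2$ and holomorphic in $\Omega$, with $[F]:=\|F\|_{C^{n+1}}<\infty$. For $g=F\tilde u$, (1.3) gives
$$\langle(H_\infty-H)\tilde u,g\rangle=4\langle\bar D_\infty\tilde u,\bar D_\infty g\rangle-4\langle\bar D\tilde u,\bar Dg\rangle+b\int_{\Omega^c}\tilde u\,\bar g .$$
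The operator $\bar D-\bar D_\infty$ is multiplication by a function of modulus $b|\mathbf a|/2$. By Step 3,
$$\langle f,F\tilde u\rangle=b\int_{\Omega^c}\bar F|\tilde u|^2+O(b^{3/4}m^2[F]).$$

We now replace $F\tilde u$ by $w^F:=U_nP_0(Fv)\in\mathcal L_n$. Decomposition into Landau levels shows that
$$\|D_\infty^n(1-P_0)(Fv)\|\le Cb^{-1/2}\|D_\infty^n\bar D_\infty(Fv)\|.$$
Here $\bar D_\infty(Fv)=(\bar\partial F)v$ is supported in $\Omega^c$. By Lemma 5.1, the right side is at most $Cb^{(n-1)/2}m[F]$. The Leibniz rule and Lemma 5.1 give the same bound for $\|D_\infty^n(Fv)-FD_\infty^nv\|_{\Omega^c}$. Together with (6.4), this yields
$$\|w^F-F\tilde u\|_{\Omega^c}\le Cb^{-1/8}m[F].$$

On the other hand, $\langle f,w^F\rangle=-\delta\langle\tilde u,w^F\rangle=-\delta\int\bar F|v|^2$. Since $f$ is supported in $\Omega^c$ and $\|f\|\le Cbm$, we obtain
$$\frac1{m^2}\int_{\Omega^c}\bar F|\tilde u|^2=-\frac\delta{bm^2}\int\bar F|v|^2+O(b^{-1/8}[F]).$$
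The choice $F=1$ proves (b). Define the measures $d\sigma=m^{-2}1_{\Omega^c}|\tilde u|^2dx$ and $d\mu=\|v\|^{-2}|v|^2dx$. Using the case $F=1$ to eliminate $\delta$, we get
$$\int F\,d\sigma=\int F\,d\mu+O(b^{-1/8}[F]).\tag{6.5}$$

**Step 5: proof of (c).** Put $\varrho=(\log b)^{-p}$ and $t=b^{-1/(16(n+2))}$. Let $\omega$ be the harmonic measure of $\partial\Omega^t\cap\mathbb D(x_0,\varrho/2)$ in $\Omega^t$.

Beurling's estimate gives $\omega\le C(t/\varrho)^{1/2}$ on $\Sigma\setminus\mathbb D(x_0,\varrho)$. It also gives $\omega\ge\frac12$ on $\Omega\cap\mathbb D(x_0,c\varrho)$, and this set contains a point with $d'\ge c'\varrho$. Harnack chains of length $O(\log\log b)$ in the Lipschitz domain $\Omega$ then show that
$$\omega\ge(\log b)^{-C}\quad\text{on }\{d'>\tfrac12(\log b)^{-5}\}.$$

Since $\Omega^t$ is simply connected, $\omega$ is the real part of a holomorphic function. Normalize its imaginary part to vanish at a fixed point of $\Omega$, and cut it off between $\Omega^{t/4}$ and $\Omega^{t/2}$. Interior estimates show that the resulting $F$ has $[F]\le Ct^{-n-2}=Cb^{1/16}$.

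The real part of (6.5), together with (6.3), gives
$$\sigma(\mathbb D(x_0,\varrho))\ge\tfrac12(\log b)^{-C}-C(t/\varrho)^{1/2}-Cb^{-1/16}\ge\tfrac14(\log b)^{-C}.$$
This implies (c). ∎

**Corollary 6.2.** *Every state satisfies*
$$m^2\le e^{o(b)}\mathcal F^2+|\delta|\,\|u\|_\Omega^2.\tag{6.6}$$
*If $\Omega$ has a corner, then every state satisfies*
$$m\le e^{o(b)}\mathcal F.\tag{6.7}$$

*Proof.* Normalize $u$, and suppose that $\mathcal F\le e^{-\epsilon b}m$ for a fixed $\epsilon>0$. Then (6.1) holds with $N=b/\log^2b$. By (b), $m^2\le|\delta|\,\|u\|_\Omega^2$ for large $b$. This proves (6.6).

To prove (6.7), we show that the supposition is impossible when there is a corner $x_0$. Choose a closed truncated sector of opening $\pi/\beta$, with $\beta<1$, that meets $\overline\Omega$ only at its vertex $x_0$. Comparison with $\operatorname{Re}z^\beta$ gives $G(x)\ge c|x-x_0|^\beta$ in a fixed subsector. By (a) and (3.1), for $|x-x_0|\le r/2$,
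$$L(x)\le\log m+Cbr-cNr^\beta+C\sqrt b.$$
Take $r=(\log b)^{-3/(1-\beta)}$. Then $br=Nr^\beta/\log b$, so $L\le\log m-b^{3/4}$ on $\mathbb D(x_0,r/2)$ for large $b$. This contradicts (c). ∎

## 7. Proof of Theorem 1

We use the following standard properties of the obstacle problem [KS]. The solution $W_\theta$ lies in $W^{2,p}_{\rm loc}(\Omega)$ for all $p<\infty$, and
$$0\le W_\theta\le T,\qquad-\Delta W_\theta=1_{\Omega\setminus\Omega_\theta}\ \text{ in }\Omega,\qquad|W_\theta-W_{\theta'}|\le|\theta-\theta'|.$$
Since $1_{\Omega_\theta}=1+\Delta W_\theta$ in $\Omega$, the area $|\Omega_\theta|$ is continuous and tends to $|\Omega|$ as $\theta\to0$. It vanishes exactly when $W_\theta=T$, that is, when $\theta\ge\tau$. Extended by zero, $W_\theta$ satisfies $\Delta W_\theta\ge-1$ in $\mathbb R^2$.

Take $C_*>2n+2$ and put
$$\eta=e^{-2\theta b},\qquad X=-i\eta\,\mathcal R(\Lambda_n+i\eta).$$
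The operator $X$ is a normal contraction. We show that $\|1_{\mathbb D}X\|_{HS}^2$ counts resonances, and then compute it.

**Step 1: an exterior bound.** We claim that
$$\|1_{\mathbb D\setminus\Omega}X\|=\|X1_{\mathbb D\setminus\Omega}\|\le e^{o(b)}\eta^{1/2}.\tag{7.1}$$
The equality follows from normality.

For real $E$ with $|E-\Lambda_n|\le1$, let
$$S(E)=\pi^{-1}1_{\mathbb D}\operatorname{Im}\mathcal R(E+i0)1_{\mathbb D}\ge0.$$
This is continuous in $E$, because there are no real resonances. Let $g$ be a unit vector supported in $\mathbb D\setminus\Omega$. Its spectral density is $s(E)=\langle Sg,g\rangle$.

Put $u^\pm=\mathcal R(E\pm i0)g$. Green's formula and (2.2) give
$$4\sum_l|u_l^\pm(R)|^2|h_{\nu_l}(kR)|^{-2}=\pi s(E).$$
The exterior modes of $u^-$ are multiples of $\overline{h_\nu}=2J_\nu-h_\nu$. Hence $u=u^+-u^-$ is either zero or a state with $\mathcal F^2\le Cs(E)$.

On $\mathbb D$ we have $u=2\pi iSg$. So $2\pi s(E)\le m$ and $\|u\|_\Omega^2\le4\pi^2\|S\|s(E)$. Inserting these bounds in (6.6) gives
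$$s(E)\le e^{o(b)}+|E-\Lambda_n|\operatorname{Tr}S(E).$$

The spectral projection of $H$ for $[\Lambda_n-1,\Lambda_n+1]$ maps into $H^2(\mathbb D)$ with norm at most $b^C$. The integral of $\operatorname{Tr}S$ over this interval is therefore at most $b^C$. Consequently
$$\|Xg\|^2\le\eta^2+\int_{\Lambda_n-1}^{\Lambda_n+1}\frac{\eta^2s(E)\,dE}{(E-\Lambda_n)^2+\eta^2}\le e^{o(b)}\eta,$$
which proves (7.1).

**Step 2: a trace formula.** At $E=\Lambda_n+i\eta$ we have
$$\mathfrak d'/\mathfrak d=\operatorname{Tr}\big[((1+K)^{-1}-1)K'\big],\qquad K'=-\iota^*\iota-\gamma^*Z'\gamma.$$
By (2.3),
$$-\eta\operatorname{Im}\frac{\mathfrak d'}{\mathfrak d}=\|1_{\mathbb D}X\|_{HS}^2-\eta\operatorname{Im}\operatorname{Tr}\big[\gamma(1+K)^{-1}K\gamma^*Z'\big].$$

The last term is exponentially small. Indeed, $K\gamma^*Z'$ has trace norm at most $b^C$. If $u$ is the image of a unit vector under $(1+K)^{-1}$, then (7.1) and the identity $\mathcal R(E)=\mathcal R(-1)+(E+1)\mathcal R(E)\mathcal R(-1)$ give
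$$\|u\|_{\mathbb D\setminus\Omega}\le e^{o(b)}\eta^{-1/2},\qquad\|u\|_{H^1(\mathbb D)}\le b^C\eta^{-1}.$$
The trace inequality near $\partial\mathbb D$ then gives $\|\gamma u\|\le e^{o(b)}\eta^{-3/4}$.

Use (2.4) with $E_0=\Lambda_n$, and put $\delta_j=E_j-\Lambda_n$. We obtain
$$\sum_jt_j=\|1_{\mathbb D}X\|_{HS}^2+o(1),\qquad t_j=\operatorname{Re}\frac{i\eta}{i\eta-\delta_j}.$$
Since $\operatorname{Im}\delta_j<0$, we have $0\le t_j\le\min(1,\eta/|\delta_j|)$ and $1-t_j\le|\delta_j|/\eta$. There are at most $b^C$ terms. If $\mathcal N(\theta)$ denotes the count in Theorem 1, then for every fixed $\epsilon\in(0,\theta)$,
$$\mathcal N(\theta+\epsilon)-o(1)\le\|1_{\mathbb D}X\|^2_{HS}\le\mathcal N(\theta-\epsilon)+o(1).\tag{7.2}$$

**Step 3: coherent states.** The rest of the computation follows the usual pattern for Bergman densities; compare [HSV].

Since $\|(H-\Lambda_n)X\|\le\eta$, (5.5) and (7.1) give
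$$\|1_{\mathbb D}X-P_n\chi X\|+\|1_{\Omega^c}P_n\chi X\|\le e^{-\theta b+o(b)}.\tag{7.3}$$
By elliptic regularity, the singular values of $1_{\mathbb D}X$ are at most $b^C/j$. The same then holds for the difference in (7.3), whose Hilbert–Schmidt norm is therefore exponentially small.

Let $e_x$ be the normalized reproducing kernel of $\mathcal L_0$. It satisfies
$$|e_x(y)|^2=\frac b{2\pi}e^{-b|x-y|^2/2},\qquad|\langle v,e_x\rangle|^2=\frac{2\pi}b|v(x)|^2\quad(v\in\mathcal L_0).$$
It follows that
$$\|1_{\mathbb D}X\|_{HS}^2=\frac b{2\pi}\int_{\mathbb R^2}q(x)^2dx+o(1),\qquad q(x)=\|X^*\chi U_ne_x\|=\|X\chi U_ne_x\|.\tag{7.4}$$
Note that $q(x)\le\|\chi U_ne_x\|\le\min(1,Ce^{-\operatorname{dist}(x,\mathbb D)})$.

**Step 4: $q\to0$ outside $\Omega_\theta$.** Let $v=U_n^*P_n\chi Xg$ with $\|g\|=1$. Then $\|v\|\le1$. By (7.3) and Lemma 5.1, $\|v\|_{\Omega^c}\le e^{-\theta b+o(b)}$.

The function $\lambda=b^{-1}\log|v|$ satisfies $\Delta\lambda\ge-1$. The mean value inequality gives $\lambda\le o(1)$ everywhere, and $\lambda\le-\theta+o(1)$ on $\{d\ge1/b\}$. By the maximum principle on $\Omega^{1/b}$ and (5.1), the latter bound holds on all of $\Omega^c$.

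In $\Omega\setminus\Omega_\theta$ the function $\lambda-W_\theta$ is subharmonic, with boundary values at most $-\theta+o(1)$. Thus $\lambda\le W_\theta-\theta+o(1)$ everywhere. Taking the supremum over $g$ shows that $q(x)\to0$ for $x\notin\Omega_\theta$.

**Step 5: $q\to1$ almost everywhere on $\Omega_{\theta'}$ for $\theta'>\theta$.** Choose $s<1$ with $s\theta'>\theta$, and put $\psi=s(\theta'-W_{\theta'})$. Then $\psi\ge0$ and $\Delta\psi\le s$ in $\mathbb R^2$, and $\psi=s\theta'$ on $\Omega^c$.

At almost every $x\in\Omega_{\theta'}$, the gradient of $\psi$ vanishes and is differentiable with zero derivative. Fix such an $x$, so that $\psi(y)=o(|y-x|^2)$.

For fixed $M\ge1$, let $\zeta$ be a cutoff equal to $1$ on $\mathbb D(x,M/\sqrt b)$ and supported in $\mathbb D(x,(M+1)/\sqrt b)$, with $|\nabla\zeta|\le C\sqrt b$. On its support $b\psi=o(1)$. Hence, for large $b$,
$$\|e^{b\psi}\bar D_\infty(\zeta e_x)\|\le C\sqrt b\,e^{-M^2/4}.$$

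Hörmander's theorem [Hö] solves $\bar D_\infty g_1=g_2$ with
$$\|e^{b\psi}g_1\|^2\le\frac2{b(1-s)}\|e^{b\psi}g_2\|^2.$$
Subtracting such a solution from $\zeta e_x$, we obtain $v\in\mathcal L_0$ with
$$\|v-e_x\|\le Ce^{-M^2/4},\qquad\|e^{b\psi}v\|\le C.$$

By Cauchy estimates and the continuity of $\psi$, the function $w=U_nv$ satisfies $\|w\|_{\mathbb D\setminus\Omega}\le e^{-s\theta'b+o(b)}$. The exchanged form of (5.5) gives the same bound for $f=(H-\Lambda_n)\chi w$, which is supported in $\mathbb D\setminus\Omega$. By (7.1),
$$\|\chi w-X\chi w\|=\|\mathcal R(\Lambda_n+i\eta)f\|\le e^{(\theta-s\theta')b+o(b)}\to0.$$
Since $\|\chi U_ne_x\|\to1$, we get $\liminf q(x)\ge1-Ce^{-M^2/4}$. Now let $M\to\infty$.

**Conclusion.** Steps 4 and 5, dominated convergence in (7.4), and the continuity of $|\Omega_\theta|$ give
$$\|1_{\mathbb D}X\|_{HS}^2=\frac b{2\pi}|\Omega_\theta|+o(b).$$
This holds for every $\theta>0$. Theorem 1 follows from (7.2), using continuity once more. ∎

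## 8. Proofs of Theorems 2 and 4

Since $|\Omega_\theta|>0$ for $\theta<\tau$, Theorem 1 gives
$$\log\mathcal T_n(b)\ge(2\tau-o(1))\,b\tag{8.1}$$
for every admissible domain.

**Proof of Theorem 2.** The bound (1.1) is trivial if $|\operatorname{Im}E|>1/b$. Otherwise take a resonant state with $\|u\|_{\mathbb D_{2R}}=1$. By (2.6) and (6.7), $m^2\le e^{o(b)}|\operatorname{Im}E|$. By Lemma 5.2, $m^2\ge e^{-o(b)}\max(e^{-2\tau b},|\delta|)$. This proves (1.1).

By (1.1), the count in Theorem 2 lies between $\mathcal N(\theta)$ and $\mathcal N(\theta-\epsilon)$ for each $\epsilon\in(0,\theta)$ and large $b$. Theorem 1 gives its asymptotics. The formula for $\mathcal T_n$ follows from (1.1) and (8.1). ∎

**Proof of Theorem 4.** The lower bound is (8.1).

Suppose the upper bound fails. Then, along a sequence $b\to\infty$, there are resonances with $\operatorname{Re}E\asymp b$ and $|\operatorname{Im}E|\le b^{-\kappa_2b}$, where $\kappa_2>\kappa(\Omega)$. Choose $\kappa(\Omega)<\kappa<\kappa_1<\kappa_2$. By (2.6) and the bound $m\ge e^{-Cb}$, the normalized resonant states satisfy (6.1) with $N=\kappa_1b$. Lemma 5.2 and Proposition 6.1(a) give
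$$L\le\log m+b(T-\kappa G)+o(b)\quad\text{on }\mathbb D.$$

Fix $x_0\in\partial\Omega$ and a small $r>0$. Apply (3.1) at the points supplied by Proposition 6.1(c), which tend to $x_0$. Dividing by $b$ and passing to the limit gives
$$0\le\frac1{\pi r^2}\int_{\mathbb D(x_0,r)}(T-\kappa G)+Cr^2.$$
For a large constant $C'$, the continuous function $T-\kappa G+C'|x|^2$ therefore satisfies the local mean value inequality at every point of the plane. So it is subharmonic, and the part of $\Delta(T-\kappa G)$ carried by $\partial\Omega$ is nonnegative. Hence $\Delta(T-\kappa G)\ge-1_\Omega$, which contradicts $\kappa>\kappa(\Omega)$.

Finally, take $\kappa=\kappa(\Omega)$. The nonnegative measure $\Delta(T-\kappa G)+1_\Omega$ has mass $|\Omega|-2\pi\kappa$, so $\kappa\le|\Omega|/2\pi$. Suppose equality holds, and put $\phi=\frac1{2\pi}\log|\cdot|*1_\Omega$. Then $T-\kappa G+\phi$ is bounded and harmonic, hence constant.

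We conclude with the argument used for stationary vortex patches in [GPSY]. Integration by parts and symmetrization give
$$2\int_\Omega T=\int_\Omega x\cdot\nabla\phi=\frac1{2\pi}\iint_{\Omega\times\Omega}\frac{x\cdot(x-y)}{|x-y|^2}\,dx\,dy=\frac{|\Omega|^2}{4\pi}.$$
This is equality in the Saint-Venant inequality $\int_\Omega T\le|\Omega|^2/8\pi$, which occurs only for discs. ∎
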